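\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{{C_2}}
\newcommand{\cat}{\mathscr}
\newcommand{\iso}{\stackrel{\cong}{\longrightarrow}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Equivariant loops and horn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Moi's theorem on the homology of the space of
equivariant loops on the classifying space of a simplicial monoid $M$ with
anti-involution. Filling a horn in the base of a twisted product with fiber $M$
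attaches two free $M$-cells, and these cancel in homology once $\pi_0(M)$ is
inverted. This calculation replaces homology fibrations, spectral sequences and
telescopes. The group completion theorem is not assumed, and follows from the
same argument.

We then deduce Moi's theorem for additive categories with duality from the
theorem for monoids.
\end{abstract}
\tableofcontents

\section{Introduction}
Each point $m$ of a simplicial monoid $M$ labels a loop $\eta(m)$ in the
classifying space $|BM|$. When $\pi_0(M)$ is central in the Pontrjagin ring
$H_*(M)$, the group completion theorem \cite{MS,Qui} says that the effect of
$\eta\colon |M|\to\Omega|BM|$ on homology is to invert $\pi_0(M)$.

Suppose that $M$ carries an anti-involution, that is, a simplicial map
$m\mapsto\bar m$ with $\bar{\bar m}=m$ and $\overline{mn}=\bar n\bar m$. The
formula
\[
[m_1,\dots,m_n;\,t_0,\dots,t_n]\longmapsto[\bar m_n,\dots,\bar m_1;\,t_n,\dots,t_0]
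\]
turns $|BM|$ into a $\g$-space, denoted $|B^{1,1}M|$. Let
$\Omega^{1,1}|B^{1,1}M|$ be its loop space, where $\g$ acts on the target and
also reverses the direction of loops. Then $\eta$ is equivariant, and $|M|$ acts
on the fixed points of its source and target by
\[
m\cdot x=mx\bar m,\qquad m\cdot\gamma=\eta(m)*\gamma*\eta(\bar m).
\]
Here $*$ is concatenation, so the second formula is an action up to homotopy.
For group-like $M$, Stiennon \cite{Sti} proved that $\eta$ is a weak equivalence
on fixed points. Our aim is a short proof of the following result of Moi
\cite[\S3]{Moi} (see Theorem \ref{thm:mon}).

\begin{theorem*}[Moi]
Suppose that the simplicial monoid $M$ has an anti-involution and that
$\pi_0(M)$ is central in $H_*(M)$. Then $\eta^\g$ induces a bijection of
$\pi_0(M)$-sets
\[
\pi_0(M^\g)[\pi_0(M)^{-1}]\iso\pi_0\big((\Omega^{1,1}|B^{1,1}M|)^\g\big)
\]
and an $H_*(M)$-linear isomorphism
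\[
H_*(M^\g)[\pi_0(M)^{-1}]\iso H_*\big((\Omega^{1,1}|B^{1,1}M|)^\g\big).
\]
\end{theorem*}

Moi's proof is modelled on that of McDuff and Segal. It develops homology
fibrations of simplicial and bisimplicial sets, using spectral sequences and a
homological form of Quillen's Theorem B, and studies them under subdivision and
base change. The theory is applied to a telescope $M_\infty$ formed with a
cofinal element of $\pi_0(M)$, and a colimit over submonoids gives the general
case. Another route would be to identify the fixed loops with a bar construction
$B(\Omega BM,M,M^\g)$, using for instance \cite[Lemma 2.2]{BCCS}, and to apply a
Tor spectral sequence. This needs the group completion theorem as a further
input, proved as in \cite{MS,Qui,Moe} or by derived localization as in
\cite{BCL,Nik}.

We work instead with $EM\to BM$ itself. The monoid acts on the fibers of this
map from the left, so $\pi_0(M)$ can be inverted in the homology of every
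pullback, and no telescope is needed. The only calculation is then that of the
incidence between two cells (Lemma \ref{lem:horn}). The action is also present
on the homotopy pullback, so all comparison maps in Section \ref{sec:twisted}
are strictly equivariant and the module statement needs only one explicit
homotopy. Sections \ref{sec:twisted} and \ref{sec:monoids} contain the whole
proof.

Several ideas are borrowed. The reduction to horns, and the comparison with a
product over a simplex, come from Moerdijk's bisimplicial proof of the group
completion theorem for actions by homology equivalences \cite{Moe}; see also
\cite[\S5]{MN}. Using the exactness of localization on homology groups, rather
than localizing spaces, goes back to Quillen \cite{Qui}. The description of the
fixed points by half loops and by edgewise subdivision is the one used in
\cite{Moi}, and we rederive it below. The contribution of this paper is to
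combine these ideas so that the theorem reduces to Lemma \ref{lem:horn}.

In \cite[\S5]{Moi} the argument with homology fibrations is carried out a second
time for additive categories with duality. Section \ref{sec:cat} shows that this
result is a consequence of the theorem above.

\section{Twisted products}\label{sec:twisted}
In this section we compare pullbacks with homotopy pullbacks; no involution is
involved. Spaces are compactly generated and homology is integral. We use two
textbook facts about simplicial sets (see \cite{GZ} and \cite[Ch.~I]{GJ}).
\begin{enumerate}
\item[(a)] Every map $K\to L$ factors as an inclusion $K\subseteq K'$ followed
by a Kan fibration, where $K'$ is the union of a sequence
$K=K^0\subseteq K^1\subseteq\cdots$ and each $K^r\subseteq K^{r+1}$ is a pushout
of a coproduct of horn inclusions $\Lambda^n_k\subseteq\Delta^n$, $n\geq1$.
\item[(b)] Geometric realization preserves finite limits and takes Kan
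fibrations to Serre fibrations.
\end{enumerate}

Fix a simplicial monoid $M$ such that $\pi=\pi_0(M)$ is central in $H_*(M)$. In
particular $\pi$ is commutative. For a pair $(U,V)$ of simplicial sets with left
$M$-action, or of spaces with left $|M|$-action, put
\[
h_*(U,V)=H_*(U,V)[\pi^{-1}].
\]
Localization is exact and commutes with colimits. Hence $h_*$ has long exact
sequences and excision, and it commutes with disjoint and increasing unions of
simplicial sets with $M$-action.

The following is a mild variant of the principal twisted Cartesian products of
\cite{May}.

\begin{definition}
A \emph{twisted product} over a simplicial set $L$ is a simplicial set $E$ with
$E_n=M_n\times L_n$ such that the projection $p\colon E\to L$ and the action
$m'\cdot(m,y)=(m'm,y)$ are simplicial, and such that the degeneracies are
$s_i(m,y)=(s_im,s_iy)$.
\end{definition}

For a map $K\to L$ we write $E(K)=E\times_LK$. This is a twisted product over
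$K$.

\begin{lemma}\label{lem:horn}
If $E$ is a twisted product over $\Delta^n$, $n\ge1$, then
$h_*(E,E(\Lambda^n_k))=0$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
For a non-degenerate simplex $\sigma$ of $\Delta^n$, let
$\Delta^\sigma\subseteq\Delta^n$ be the face it spans. Each simplex of
$\Delta^\sigma$ is $\theta^*\sigma$ for a unique simplicial operator $\theta$,
and we define an $M$-map over $\Delta^\sigma$ by
\[
\varphi_\sigma\colon M\times\Delta^\sigma\to E(\Delta^\sigma),\qquad
\varphi_\sigma(m,\theta^*\sigma)=m\cdot\theta^*(1,\sigma).
\]
A simplex $y$ of $\Delta^\sigma$ outside the boundary is $\sigma$ or an iterated
degeneracy of it, and for such $y$ we have $\varphi_\sigma(m,y)=(m,y)$. So
$\varphi_\sigma$ gives an isomorphism of relative chain complexes
\begin{equation}\label{eq:cell}
C_*(M\times\Delta^\sigma,M\times\partial\Delta^\sigma)\iso
C_*(E(\Delta^\sigma),E(\partial\Delta^\sigma)).
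\end{equation}

The horn omits two non-degenerate simplices, the top simplex $\iota$ and its
face $\tau=d_k\iota$. Write $d_k(1,\iota)=a\cdot(1,\tau)$ with $a\in M_{n-1}$.
On $M\times\Delta^\tau$ we then have
\[
\varphi_\iota=\varphi_\tau\circ R,\qquad\text{where}\quad
R(m,\theta^*\tau)=(m\cdot\theta^*a,\ \theta^*\tau).
\]
Viewing $a$ as a map $|\Delta^\tau|\to|M|$, the realization of $R$ is
$(m,t)\mapsto(m\,a(t),t)$. Deforming $a$ to the constant map at one of its
vertices $v$ deforms $R$, over $|\Delta^\tau|$, to $(m,t)\mapsto(mv,t)$.
Therefore $R$ acts on
\[
H_*(M\times\Delta^\tau,M\times\partial\Delta^\tau)\cong H_{*-n+1}(M)
\]
as right multiplication by $[v]\in\pi$. By centrality this is left
multiplication by $[v]$, which is invertible on $h_*$.

Together with \eqref{eq:cell} for $\tau$, this shows that $\varphi_\iota$ is an
$h_*$-isomorphism over the pair $(\Delta^\tau,\partial\Delta^\tau)$, and hence,
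by excision, over $(\partial\Delta^n,\Lambda^n_k)$. By \eqref{eq:cell} for
$\iota$ it is also one over $(\Delta^n,\partial\Delta^n)$. The five lemma now
gives
\[
h_*(E,E(\Lambda^n_k))\cong h_*(M\times\Delta^n,M\times\Lambda^n_k)=0.\qedhere
\]
\end{proof}

Given a twisted product $p\colon E\to L$ and a map $f\colon K\to L$, form the
homotopy pullback
\[
Z(K)=\{(e,\gamma,y)\in|E|\times|L|^{[0,1]}\times|K|\ :\
\gamma(0)=p(e),\ \gamma(1)=f(y)\}.
\]
Since $p(m\cdot e)=p(e)$, the monoid $|M|$ acts on $Z(K)$ through the first
coordinate. The map $c\colon|E(K)|\to Z(K)$ given by constant paths is
equivariant.

\begin{proposition}\label{prop:pullback}
The map $c\colon|E(K)|\to Z(K)$ is an $h_*$-isomorphism.
\end{proposition}

\begin{proof}
Factor $f$ through $K'=\bigcup_rK^r$ as in (a), and consider the commutative
square of $|M|$-spaces
\[
\xymatrix{|E(K)|\ar[r]^-c\ar[d]&Z(K)\ar[d]\\ |E(K')|\ar[r]^-c&Z(K').}
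\]
The right map is a weak equivalence because $|K|\to|K'|$ is one. The bottom map
is a weak equivalence because, by (b), $|E(K')|$ is a pullback along a Serre
fibration. By excision, $h_*(E(K^{r+1}),E(K^r))$ is the direct sum of the groups
$h_*(E(\Delta^n),E(\Lambda^n_k))$ over the horns filled at that stage, and these
vanish by Lemma \ref{lem:horn}. So the left map is an $h_*$-isomorphism, and
hence so is the top map.
\end{proof}

\section{Monoids with anti-involution}\label{sec:monoids}
Now let $M$ also have an anti-involution, and write $X=M^\g$, with the left
action $m\cdot x=mx\bar m$. For a path $\gamma$ we denote by $\gamma[a,b]$ the
path $t\mapsto\gamma(a+t(b-a))$, $0\le t\le1$.

Let $F$ be the space of paths in $|BM|$ that start at the basepoint and end in
the fixed set. A fixed loop has a fixed midpoint, and its second half is the
mirror image of its first. So $\gamma\mapsto\gamma[0,\frac12]$ is a
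homeomorphism
\[
(\Omega^{1,1}|B^{1,1}M|)^\g\cong F.
\]
In these terms $\eta^\g(x)=\eta(x)[0,\frac12]$, and up to reparametrization
$m\in|M|$ acts on $F$ by $\gamma\mapsto\eta(m)*\gamma$. Concatenation with a
loop is a homotopy equivalence, so $\pi$ acts invertibly on $\pi_0(F)$ and on
$H_*(F)$.

For a simplicial set $Y$ with left $M$-action, the bar construction $B(M,M,Y)$
is the bisimplicial set $[n]\mapsto M\times M^n\times Y$. Its faces multiply
adjacent entries, its degeneracies insert a unit somewhere after the first
entry, and $M$ acts on the first entry. Multiplying all entries is an $|M|$-map
\begin{equation}\label{eq:aug}
|B(M,M,Y)|\to|Y|.
\end{equation}
It has the section $y\mapsto(1,y)$, and it is a homotopy equivalence because
inserting a unit in front is an extra degeneracy.

In particular $EM=B(M,M,*)$ has contractible realization. Let $o\in|EM|$ be the
vertex $(1)$, and let $p\colon|EM|\to|BM|$ forget the first entry. For $m\in|M|$
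the edge $\lambda_m(s)=[1,m;\,1-s,s]$ of $|EM|$ depends continuously on $m$ and
satisfies
\begin{equation}\label{eq:edge}
\lambda_m(0)=o,\qquad\lambda_m(1)=m\cdot o,\qquad p\circ\lambda_m=\eta(m).
\end{equation}

To make the fixed set a subcomplex we use Segal's edgewise subdivision
\cite[Appendix 1]{Seg}. For a simplicial space $S$ it is given by
$(\Sd S)_n=S_{2n+1}$, where an operator $\theta$ acts as
$\theta\sqcup\theta^{op}$ does in $S$. There is a natural homeomorphism
\begin{equation}\label{eq:sd}
|\Sd S|\iso|S|,\qquad
[z;\,t_0,\dots,t_n]\mapsto
[z;\,\tfrac{t_0}2,\dots,\tfrac{t_n}2,\tfrac{t_n}2,\dots,\tfrac{t_0}2].
\end{equation}
Subdivide $EM\to BM$ in the bar direction and take diagonals. The result is a
map of simplicial sets $E\to L$ with
\[
L_n=M_n^{2n+1},\qquad E_n=M_n\times L_n.
\]
It is a twisted product, since the degeneracies in the bar direction leave the
first entry alone. By \eqref{eq:sd} its realization is $p\colon|EM|\to|BM|$,
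with the same $|M|$-action.

Reversing a tuple and applying the anti-involution to its entries is a
simplicial involution of $L$. It realizes to the given involution of $|BM|$,
because the coordinates on the right of \eqref{eq:sd} are symmetric. So
$K=L^\g$ realizes to the fixed set of $|BM|$.

\begin{lemma}\label{lem:mid}
The map $i\colon|X|\to|E(K)|$, $i(x)=\lambda_x(\frac12)$, induces an isomorphism
of $H_*(M)$-modules on homology.
\end{lemma}

\begin{proof}
The $n$-simplices of $E(K)$ are the tuples
\[
(m_0,m_1,\dots,m_n,x,\bar m_n,\dots,\bar m_1),\qquad m_j\in M_n,\quad x\in X_n.
\]
Omit the last $n$ entries, which are determined by the others. In the bar
direction, $d_j$ then multiplies $m_j$ and $m_{j+1}$ for $j<n$, the face $d_n$
replaces $(m_n,x)$ by $m_nx\bar m_n$, and $s_j$ inserts a unit after $m_j$. Thus
$E(K)$ is the diagonal of $B(M,M,X)$. By \eqref{eq:sd} the point
$\lambda_x(\frac12)=[1,x;\,\frac12,\frac12]$ corresponds to $(1,x)$. So $i_*$ is
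the inverse of the $H_*(M)$-linear isomorphism induced by \eqref{eq:aug}.
\end{proof}

\begin{theorem}\label{thm:mon}
Suppose that the simplicial monoid $M$ has an anti-involution and that
$\pi=\pi_0(M)$ is central in $H_*(M)$. Then $\eta^\g$ induces isomorphisms
\begin{align*}
\pi_0(M^\g)[\pi^{-1}]&\iso\pi_0\big((\Omega^{1,1}|B^{1,1}M|)^\g\big),\\
H_*(M^\g)[\pi^{-1}]&\iso H_*\big((\Omega^{1,1}|B^{1,1}M|)^\g\big)
\end{align*}
of $\pi$-sets and of $H_*(M)$-modules, respectively.
\end{theorem}

\begin{proof}
The space $Z=Z(K)$ consists of the pairs $(e,\gamma)$ where $e\in|EM|$ and
$\gamma$ is a path from $p(e)$ to the fixed set. The projection $Z\to|EM|$ is a
fibration with contractible base, and its fiber over $o$ is $F$. So the
inclusion $j\colon F\to Z$, $j(\gamma)=(o,\gamma)$, is a homotopy equivalence.
Consider the square
\[
\xymatrix{|X|\ar[r]^-{\eta^\g}\ar[d]_i&F\ar[d]^j\\ |E(K)|\ar[r]^-c&Z.}
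\]
Sliding along the edges \eqref{eq:edge} gives two homotopies with values in $Z$
and parameter $s\in[0,1]$:
\[
x\mapsto\big(\lambda_x(\tfrac s2),\ \eta(x)[\tfrac s2,\tfrac12]\big),
\qquad
(m,\gamma)\mapsto\big(\lambda_m(s),\ (\eta(m)*\gamma)[\tfrac s2,1]\big).
\]
The first runs from $j\eta^\g(x)$ to $ci(x)$, so the square commutes up to
homotopy. The second runs from $j(\eta(m)*\gamma)$ to $m\cdot j(\gamma)$, so
$j_*$ is $H_*(M)$-linear. Hence $\eta^\g_*=j_*^{-1}c_*i_*$ is $H_*(M)$-linear.
By Lemma \ref{lem:mid} and Proposition \ref{prop:pullback} it becomes an
isomorphism when $\pi$ is inverted. Since $\pi$ already acts invertibly on
$H_*(F)$, this proves the statement on homology.

Let $G$ be the group of fractions of $\pi$, so that
$\pi_0(X)[\pi^{-1}]=G\times_\pi\pi_0(X)$. On free abelian groups, the $\pi$-map
$G\times_\pi\pi_0(X)\to\pi_0(F)$ induces the map
$\Z[G]\otimes_{\Z[\pi]}H_0(X)\to H_0(F)$, which we have just shown to be an
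isomorphism. It is therefore a bijection.
\end{proof}

\begin{remark}
Take $K$ to be the basepoint of $L$ instead of the fixed set. Then $E(K)=M$, the
space $F$ is replaced by $\Omega|BM|$, and
$m\mapsto(\lambda_m(s),\eta(m)[s,1])$ is a homotopy from $j\eta$ to $c$. The
same proof thus gives the classical isomorphism
$\eta_*\colon H_*(M)[\pi^{-1}]\cong H_*(\Omega|BM|)$, for which no
anti-involution is needed.
\end{remark}

\section{Additive categories with duality}\label{sec:cat}
In this section we apply Theorem \ref{thm:mon} in the setting of
\cite[\S\S4--5]{Moi}, which we first recall.

A strict duality on a category $\cat A$ is a functor
$T\colon\cat A^{op}\to\cat A$ with $TT=\mathrm{id}$. The category $\Sd\cat A$
has the arrows of $\cat A$ as objects, and a morphism $f\to f'$ is a pair
$(u,v)$ with $f=vf'u$. Its nerve is $\Sd N\cat A$, so
$|N\Sd\cat A|\cong|N\cat A|$. The duality acts on $\Sd\cat A$ by $f\mapsto Tf$
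and $(u,v)\mapsto(Tv,Tu)$, and the fixed category is the category $\Sym\cat A$
of symmetric forms.

\begin{lemma}\label{lem:sym}
An equivalence of categories $\Phi$ that commutes strictly with strict dualities
induces an equivalence on $\Sym$.
\end{lemma}

\begin{proof}
The induced functor is fully faithful because $\Phi$ is. Given a form
$g\colon b\to Tb$, choose an isomorphism $u\colon\Phi a\to b$. Then
$Tu\circ g\circ u=\Phi f$ for a unique $f\colon a\to Ta$. Faithfulness gives
$Tf=f$, and $u$ is an isomorphism of forms $\Phi f\cong g$.
\end{proof}

Let $\cat C$ be a small additive category, and let $w\cat C$ be a subcategory
that contains the isomorphisms and is closed under direct sums of maps. Let $T$
be an additive strict duality that preserves $w\cat C$ and, as in \cite{Moi},
fixes a chosen zero object $0$. An object $f\colon a\to b$ of $\Sd w\cat C$ acts
on $\Sym w\cat C$ by orthogonal sum with the hyperbolic form on $a\oplus Tb$,
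whose off-diagonal entries are $f$ and $Tf$. This makes $H_*(N\Sym w\cat C)$ a
module over $H_*(N\Sd w\cat C)\cong H_*(Nw\cat C)$.

Let $Q_n$ be the category of subsets of $\{1,\dots,n\}$ in which a morphism
$U\to V$ is a subset of $U\cap V$ and composition is intersection. Note that
$Q_n^{op}=Q_n$. A \emph{sum diagram} is a functor $A\colon Q_n\to\cat C$ with
$A(\emptyset)=0$ that exhibits each $A(U)$ as the direct sum of the $A(\{u\})$,
$u\in U$. Sum diagrams, with the natural transformations whose components lie in
$w\cat C$, form a category $w\cat C(S^{1,1}_n)$. Simplicial operators and
dualities are defined by
\[
(\theta^*A)(U)=A\Big(\bigcup_{u\in U}\{v:\theta(u-1)<v\le\theta(u)\}\Big),
\qquad (TA)(U)=T\big(A(n+1-U)\big).
\]
A sum diagram amounts to a choice of direct sums of $n$ objects, so evaluation
on singletons is an equivalence $w\cat C(S^{1,1}_n)\to(w\cat C)^n$. It is an
isomorphism for $n\le1$. As for monoids, the inclusion of the $1$-simplices
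gives a $\g$-map
\[
\eta\colon|Nw\cat C|\to\Omega^{1,1}|Nw\cat C(S^{1,1})|,
\]
and $|Nw\cat C|$ acts on the fixed loops by concatenation.

\begin{theorem}[Moi]\label{thm:cat}
With $\pi=\pi_0(Nw\cat C)$, the map $\eta^\g$ induces isomorphisms
\begin{align*}
\pi_0(N\Sym w\cat C)[\pi^{-1}]&\iso
\pi_0\big((\Omega^{1,1}|Nw\cat C(S^{1,1})|)^\g\big),\\
H_*(N\Sym w\cat C)[\pi^{-1}]&\iso
H_*\big((\Omega^{1,1}|Nw\cat C(S^{1,1})|)^\g\big)
\end{align*}
of monoids and of $H_*(Nw\cat C)$-modules, respectively.
\end{theorem}

\begin{proof}
We use the familiar strictification by words. The objects of $\cat W$ are the
finite words in the objects of $\cat C$ other than $0$, and the morphisms are
matrices of maps in $\cat C$. A matrix lies in $w\cat W$ if the map of direct
sums that it defines lies in $w\cat C$. Put
$T(c_1,\dots,c_r)=(Tc_r,\dots,Tc_1)$, and correspondingly on matrices. Sending
$0$ to the empty word and every other object to a one-letter word is an
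equivalence $\cat C\to\cat W$ that commutes with $T$.

Concatenation is a strictly associative and unital direct sum on $\cat W$, and
$T(f\oplus g)=Tg\oplus Tf$. Hence $M=N\Sd w\cat W$ is a simplicial monoid with
anti-involution, and $M^\g=N\Sym w\cat W$. Permuting summands shows that $M$ is
homotopy commutative, so Theorem \ref{thm:mon} applies to it. Permuting summands
also identifies the form $f\oplus g\oplus Tf$, naturally in $f$ and $g$, with the
orthogonal sum of $g$ and the hyperbolic form of $f$. So the two actions on
$M^\g$ agree up to homotopy.

Now consider the functors
\[
(w\cat W)^n\longrightarrow w\cat W(S^{1,1}_n)\longleftarrow w\cat C(S^{1,1}_n),
\]
where the first sends $(a_1,\dots,a_n)$ to $U\mapsto\bigoplus_{u\in U}a_u$, with
the summands in increasing order. They commute strictly with the simplicial
operators and the dualities, and evaluation on singletons shows that they are
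equivalences. Applying $N\Sd$ and realizing gives based $\g$-maps
\[
|B^{1,1}M|\longrightarrow|Nw\cat W(S^{1,1})|\longleftarrow|Nw\cat C(S^{1,1})|.
\]
These are weak equivalences, since a levelwise weak equivalence of bisimplicial
sets realizes to a weak equivalence \cite[Ch.~IV]{GJ}. For each of the three
simplicial categories $\cat A_\bullet$, the homeomorphism \eqref{eq:sd}
identifies the fixed set with the realization of
$[n]\mapsto N\Sym\cat A_{2n+1}$. By Lemma \ref{lem:sym} the two maps are
therefore weak equivalences on fixed sets as well. The space of fixed loops is
the homotopy fiber of the inclusion of the fixed set, so they induce weak
equivalences on fixed loops. These commute with $\eta$ and with concatenation,
and both isomorphisms follow from Theorem \ref{thm:mon}.

It remains to see that the first isomorphism is additive. Addition on both sides
is induced by the functors $\cat C\times\cat C\leftarrow\cat S\to\cat C$, where
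$\cat S$ is the category of sum diagrams on $Q_2$ with the duality that does not
permute the indices. The left functor is the evaluation equivalence, and the
right one takes the total sum. Both sides of the isomorphism preserve products
and, by the argument above, strictly duality preserving equivalences. The
isomorphism is natural in $\cat C$, and so it is additive.
\end{proof}

\end{document}
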